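# Bosonic statistics enhance Maxwell's demon at every photon number, with or without Haar averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Maxwell demon can unbalance a gas of photons by counting the photons in half of the modes and conditionally swapping the halves. A recent experiment found a larger imbalance with indistinguishable photons than with distinguishable ones, for three photons in four modes, averaged over random interferometers. We prove three theorems that extend this result. First, the advantage needs no averaging. In every interferometer, at every photon number and degree of distinguishability, independently prepared photons perform at least as well as distinguishable particles, and generically better. Second, under Haar averaging, indistinguishable bosons are optimal among all many-particle states and for every convex figure of merit. We give the optimal imbalance in closed form. Third, single-photon inputs obey a central limit theorem in arbitrary fixed interferometers. It determines the enhancement factor of a large device and shows that the factor's sharp asymptotic maximum is √2. Our formulas agree with the reported bias-corrected data without fitting.

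---

A recurring question in quantum thermodynamics is *when does the indistinguishability of particles make information more useful?* Kim *et al.* found that a Szilard engine can deliver more work when filled with bosons [1]. Plesch *et al.* compared particle statistics in many-particle engines at low temperature [2]. Correa Anguita *et al.* recently brought the question to a photonic chip [3]. They sent three photons through random four-mode interferometers and let a demon sort the output. Indistinguishable photons yielded the larger average imbalance. Reference [3] also derives Haar-averaged outcome probabilities at general sizes, but it evaluates the demon's advantage only at this one size.

General results about boson bunching do not settle the other cases. Permanent inequalities show that interference among independent photons raises the probability that *all* of them reach a given set of modes [4–6]. Interference also raises the variance of the number in that set [7,8]. The demon's yield, however, is a mean absolute deviation, which neither quantity determines beyond three photons. Intuition is also unreliable here, since partially distinguishable photons can bunch more than identical ones [9,10].

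More is known after Haar averaging. Geller and Knill proved that identical bosons then maximize the probability that all particles reach a given set [11]. Shchesnovich proved a Gaussian law for the averaged counts [12].

We go beyond these results in three ways. We order the *entire distributions* of the demon's count for each fixed interferometer; the bunching and variance inequalities become special cases. We extend the optimality statement of [11] from one observable to all convex functions of the output pattern. Finally, we prove a Gaussian law that requires no averaging and allows partial distinguishability. The work is analytical, and all measured values quoted come from [3].

Below, we recall the demon and fix the setup. We then state the three theorems, compare them with the data, and discuss their limits. The Supplementary Notes contain the proofs.

*Background: the photonic demon.—*An interferometer $U\in\mathrm U(M)$ acts on $N\ge2$ photons in $M=2K$ modes. The output modes are divided into subsets $A$ and $B$, of $K$ modes each, which receive $N_A$ and $N_B$ photons. The demon swaps the subsets if $N_B>N_A$. One mode of each subset is then read, and $\Delta n$ denotes the difference between the two photon numbers.

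We choose the read modes uniformly at random within the subsets, as in the bias correction of [3]. Then

$$\langle\Delta n\rangle=\frac1K\,\mathbb E|N_A-N_B|=\frac4M\,\mathbb E\left|N_A-\frac N2\right|.\tag{1}$$

After Haar averaging, any fixed pair of read modes gives the same value, by permutation symmetry.

The feedback leaves the subsets with photon densities $\bar n=N/M\pm\langle\Delta n\rangle/2$. The effective temperature used in [3] is proportional to $1/\ln(1+1/\bar n)$. Hence a larger $\langle\Delta n\rangle$ means a larger temperature difference.

*Setup.—*Source $j$ injects $n_j$ photons into input mode $j$. They share a pure internal state $|\psi_j\rangle$, which describes polarization, arrival time, and so on. The overlaps between different sources' states are arbitrary. For occupied inputs $j$ and $k$, define

$$H_{jk}=\langle\psi_j|\psi_k\rangle\sum_{i\in A}U^*_{ij}U_{ik},\qquad h_j=H_{jj},\qquad w=\sum_{j<k}n_jn_k|H_{jk}|^2.\tag{2}$$

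The label "dis" refers to distinguishable particles with the same $n_j$ and $U$. Each such particle from source $j$ reaches $A$ independently, with probability $h_j$.

*Advantage in every interferometer.—*The first result is an exact comparison between the two cases.

**Theorem 1.** *For any $U$, $A$, photon numbers $n_j$ and internal states $\psi_j$, there is a random variable $Y\in\{0,\dots,N-2\}$ such that every function $f$ satisfies*

$$\mathbb Ef(N_A)-\mathbb E_{\rm dis}f(N_A)=w\,\mathbb E\big[f(Y+2)-2f(Y+1)+f(Y)\big].\tag{3}$$

*Hence $\mathbb Ef(N_A)\ge\mathbb E_{\rm dis}f(N_A)$ for every convex $f$. In particular,*

$$\langle\Delta n\rangle\ge\langle\Delta n\rangle_{\rm dis}.\tag{4}$$

*Inequality (4) is strict if $w>0$ and $0<h_j<1$ for all occupied inputs.*

Interference thus preserves the mean of $N_A$ and spreads its distribution. This benefits any demon who observes $N_A$ and picks the best of several actions whose rewards are affine in $N_A$, because a maximum of affine functions is convex. The strictness conditions hold for almost every $U$, provided that two sources have nonorthogonal internal states.

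The inequalities survive mixing. They therefore cover all separable internal states and all classical fluctuations of the $n_j$. They also cover uniform loss, which commutes with $U$ and randomly reduces the $n_j$. For fermions, Eq. (3) holds with the opposite sign. The ordering of bosons above distinguishable particles above fermions therefore holds in each individual interferometer.

*Optimality of indistinguishable bosons.—*We now average over Haar-random $U$ and allow *any* $N$-particle input, including entangled internal states. Let $s=(s_1,\dots,s_M)$ denote the output occupation numbers. Let $p_{\rm sym}$ denote the weight of the particles' spatial state on the symmetric subspace. Perfectly indistinguishable bosons have $p_{\rm sym}=1$. Their output pattern, which we call $t$, is uniformly distributed over all occupation vectors [13].

We write $t\succ s$ ($t$ majorizes $s$) if, for every $k$, the $k$ fullest modes of $t$ hold at least as many particles as the $k$ fullest modes of $s$.

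**Theorem 2.** *For any $N$-particle input, the Haar-averaged patterns $t$ and $s$ can be coupled so that $t\succ s$ with probability one. Consequently, $\mathbb EF(s)\le\mathbb EF(t)$ for every convex $F:\mathbb R^M\to\mathbb R$. In particular, with $m=\lceil N/2\rceil$,*

$$\langle\Delta n\rangle\le\frac{2m(N-m+K)}{K^2}\;\frac{\binom{m+K-1}{m}\binom{N-m+K-1}{N-m}}{\binom{N+M-1}{N}},\tag{5}$$

*with equality if and only if $p_{\rm sym}=1$.*

The theorem covers more capable demons as well. One who sorts many equal chambers by their photon numbers earns a convex reward. So does one who reads every mode and achieves $\max_is_i-\min_is_i$. The choice $F(s)=\max\{0,\sum_{i\in S}s_i-N+1\}$, for a set $S$ of modes, recovers the optimality result of [11].

*Size of the advantage.—*Return to a fixed $U$, with at most one photon per input and pure internal states. For distinguishable particles, $N_A-N/2$ has mean and variance

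$$\delta=\sum_j\left(h_j-\tfrac12\right),\qquad\sigma^2=\sum_jh_j(1-h_j).$$

By Eq. (3), interference raises the variance to $\sigma^2+2w$. Let $Z$ denote a standard normal variable.

**Theorem 3.** *For such inputs, $2w\le\sigma^2$. The cumulants of $N_A$ of order $r\ge2$ obey $|\kappa_r|\le C_r\sigma^2$, where $C_r$ depends only on $r$. Hence $N_A$ is asymptotically normal whenever $\sigma\to\infty$. In this limit, uniformly over interferometers and internal states,*

$$\frac{\langle\Delta n\rangle}{\langle\Delta n\rangle_{\rm dis}}=\frac{\mathbb E\big|\delta+\sqrt{\sigma^2+2w}\,Z\big|}{\mathbb E|\delta+\sigma Z|}+o(1)\;\le\;\sqrt2+o(1).\tag{6}$$

**Corollary.** *(a) If every input holds one photon and the photons are identical, the ratio (6) tends to $\sqrt2$ along every sequence of interferometers with $\sigma\to\infty$.*

*(b) Let $M\to\infty$ with $N/M\to d\in(0,1]$. Suppose that the average of $|\langle\psi_j|\psi_k\rangle|^2$ over pairs $j<k$ tends to $V$. For a single Haar-random $U$, drawn independently of the internal states, the ratio (6) tends to $\sqrt{1+dV}$ in probability.*

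Fourier interferometers have $\sigma^2=M/4$ in case (a), so the constant $\sqrt2$ is sharp. At $V=1$, part (b) is consistent with the variance factor $1+d$ in the ensemble-averaged law of [12].

*Comparison with the experiment.—*For three single photons in four modes, Eq. (3) reduces to $\langle\Delta n\rangle-\langle\Delta n\rangle_{\rm dis}=w$ for each $U$. With $V$ the mean pairwise squared overlap, the Haar average is

$$\langle\Delta n\rangle=\frac7{10}+\frac V5.\tag{7}$$

Reference [3] reports Hong–Ou–Mandel visibilities of 0.90, 0.95 and 0.98. Using these as the three squared overlaps gives the following comparison.

| Photons | Eq. (7) | Bias-corrected data [3] |
|---|---|---|
| Distinguishable | 0.700 | 0.7095 ± 0.0112 |
| Nearly indistinguishable | 0.889 | 0.8906 ± 0.0225 |

By Eq. (5), no three-particle state has a Haar average above $9/10$. The uncorrected value $0.937\pm0.027$ in [3] lies slightly above this ceiling, in line with the sampling and detector biases identified there.

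*Discussion.—*The demon's bosonic advantage requires neither random interferometers nor thermal-looking output. Randomization adds a different property: it makes perfect indistinguishability optimal. This distinction is real. For a fixed interferometer, identical photons need not be optimal, and Theorem 1 fails for entangled internal states and for demons with three chambers (Note V).

The results also put the validation test proposed in [3] on a rigorous footing for a single device. The benchmark $\langle\Delta n\rangle_{\rm dis}$ follows from the $h_j$ in $O(N^2)$ operations. In case (b) with $V>0$, the gap in $\mathbb E|N_A-N_B|$ is of order $\sqrt N$, and the single-shot fluctuations are $O(\sqrt N)$. By Chebyshev's inequality, a number of samples independent of $N$ resolves the gap at fixed confidence. The test excludes distinguishable particles, though not other classical imitations.

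We have not treated mode-dependent loss. Nor have we found the largest enhancement at finite size, which can exceed $\sqrt2$: two photons at a balanced beam splitter achieve a factor of 2.

---

# Supplementary material

Notes I, II and III prove Theorems 1, 2 and 3. Note IV derives the Corollary and Eq. (7). Note V gives three counterexamples that delimit the theorems.

## I. Comparison with distinguishable particles in a fixed interferometer

We first calculate how one extra photon changes the generating function of $N_A$. We then build the input one photon at a time.

### A. Effect of one additional photon

**Technical setup:** The one-photon space is $\mathbb C^M\otimes\mathcal H_{\rm I}$, where $\mathcal H_{\rm I}$ holds the internal states. Let $\Pi_A$ project onto the modes in $A$, and set $\Pi=U^\dagger\Pi_AU\otimes\mathbb 1$. The vectors $u_j=e_j\otimes\psi_j$ are orthonormal, and $H_{jk}=\langle u_j|\Pi|u_k\rangle$. Hence $0\le H\le\mathbb 1$.

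In the Heisenberg picture, $N_A$ counts the photons in the range of $\Pi$. For $x>0$, set $z=x-1$ and $\Gamma=x^{N_A}$. The operator $\Gamma$ is Hermitian and satisfies

$$\Gamma\,a^\dagger(\xi)=a^\dagger(\xi+z\Pi\xi)\,\Gamma.\tag{S1}$$

For a vector $\Phi$ with a definite photon number, define $G[\Phi]=\langle\Phi|\Gamma|\Phi\rangle$. By the spectral decomposition of $N_A$, $G[\Phi]$ is a polynomial in $x$ whose coefficients are nonnegative and sum to $\|\Phi\|^2$.

Fix a one-photon unit vector $u$, and set

$$h=\langle u|\Pi|u\rangle,\qquad g=1-h+hx,\qquad a=a(u),\qquad b=a(\Pi u-hu).$$

Since $\Pi u-hu$ is orthogonal to $u$, we have $[b,a^\dagger]=0$. For any $\Phi$ with $a\Phi=0$, write $\Phi_n=a^{\dagger n}\Phi/\sqrt{n!}$. The same notation applies to $b\Phi$, which $a$ also annihilates.

**Lemma 1.** *If $a\Phi=0$ and $n\ge1$, then*

$$G[\Phi_n]-g\,G[\Phi_{n-1}]=(x-1)^2\,\frac1n\sum_{r=0}^{n-1}g^{\,n-1-r}\,G[(b\Phi)_r].\tag{S2}$$

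*The polynomial multiplying $(x-1)^2$ has nonnegative coefficients, which sum to $\|b\Phi\|^2$.*

The expansion (S3) below is an operator analogue of the one behind the Marcus and Lieb permanent inequalities [4,5]. What we need in addition is positivity of each coefficient in $x$.

*Proof.* Equation (S1) gives $\Gamma a^\dagger=(ga^\dagger+zb^\dagger)\Gamma$. Therefore,

$$G[\Phi_n]=\frac1{n!}\sum_{m=0}^n\binom nm g^{n-m}z^m\,\big\langle a^{\dagger n}\Phi\,\big|\,a^{\dagger(n-m)}b^{\dagger m}\Gamma\Phi\big\rangle.$$

Because $a^{n-m}a^{\dagger n}\Phi=(n!/m!)\,a^{\dagger m}\Phi$, the inner product equals $n!/m!$ times

$$\big\langle\Gamma a^{\dagger m}b^m\Phi\,\big|\,\Phi\big\rangle=\big\langle\Gamma b^m\Phi\,\big|\,(ga+zb)^m\Phi\big\rangle=z^m\,G[b^m\Phi].$$

Writing $q_m=G[b^m\Phi]$, we obtain

$$G[\Phi_n]=\sum_{m=0}^n\binom nm g^{n-m}z^{2m}\frac{q_m}{m!}.\tag{S3}$$

Pascal's rule then yields

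$$G[\Phi_n]-g\,G[\Phi_{n-1}]=z^2\sum_{m=0}^{n-1}\binom{n-1}{m}g^{n-1-m}z^{2m}\frac{q_{m+1}}{(m+1)!}.\tag{S4}$$

Next, apply Eq. (S3) to $b\Phi$. The right-hand side of Eq. (S2) becomes

$$z^2\sum_{m=0}^{n-1}\left[\frac1n\sum_{r=m}^{n-1}\binom rm\right]g^{n-1-m}z^{2m}\frac{q_{m+1}}{m!}.$$

The bracket equals $\frac1n\binom n{m+1}=\frac1{m+1}\binom{n-1}m$, so this expression coincides with (S4).

Finally, $g$ and each $G[(b\Phi)_r]$ have nonnegative coefficients. At $x=1$, they equal $1$ and $\|b\Phi\|^2$, respectively. ∎

### B. Proof of Theorem 1

**Telescoping sum:** List the photons in any order, and let $j_\ell$ denote the source of photon $\ell$. Let $\Psi^{(\ell)}$ be the normalized Fock state of the first $\ell$ photons, with $\Psi^{(0)}$ the vacuum. Set $g_\ell=1-h_{j_\ell}+h_{j_\ell}x$.

Apply Lemma 1 with $u=u_{j_\ell}$. Take $\Phi$ to be the normalized Fock state of those earlier photons that come from other sources. We find

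$$G[\Psi^{(\ell)}]-g_\ell\,G[\Psi^{(\ell-1)}]=(x-1)^2Q_\ell(x),$$

where $Q_\ell$ has nonnegative coefficients. For $k\ne j_\ell$, we have $[b,a^\dagger(u_k)]=H_{j_\ell k}$. Removing photons from different sources produces orthogonal vectors, so

$$Q_\ell(1)=\|b\Phi\|^2=\sum_{i<\ell:\;j_i\ne j_\ell}|H_{j_\ell j_i}|^2.$$

Multiply the $\ell$th identity by $\prod_{i>\ell}g_i$, and sum over $\ell$:

$$\mathbb E\,x^{N_A}-\prod_{\ell=1}^Ng_\ell=(x-1)^2Q(x),\qquad Q=\sum_{\ell=1}^NQ_\ell\prod_{i>\ell}g_i.\tag{S5}$$

The product on the left is $\mathbb E_{\rm dis}\,x^{N_A}$. The polynomial $Q$ has nonnegative coefficients and degree at most $N-2$, and $Q(1)=w$.

If $w=0$, then $Q=0$ and any $Y$ will do. Otherwise, define $Y$ by $\mathbb E\,x^Y=Q(x)/w$. Applying the linear map $x^k\mapsto f(k)$ to Eq. (S5) gives Eq. (3). Convex functions have nonnegative second differences, and $f(k)=|k-N/2|$ yields Eq. (4).

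**Strictness:** If $w>0$, order the photons so that $j_1\ne j_2$ and $H_{j_2j_1}\ne0$. The $\ell=2$ term of $Q$ is $|H_{j_2j_1}|^2\prod_{i>2}g_i$. If every $h_j\in(0,1)$, this term has a positive coefficient at every degree from $0$ to $N-2$. So $Y$ has full support. The function $|k-N/2|$ is not affine on $\{0,\dots,N\}$, so one of its second differences is positive. Hence (4) is strict. ∎

**Fermions:** Here $n_j\le1$, and $b$ anticommutes with $a^\dagger$. The $n=1$ calculation acquires one minus sign: $G[\Phi_1]-g\,G[\Phi]=-z^2G[b\Phi]$. The telescoping is unchanged. The fermionic ordering is not new in substance. It also follows from Schur's theorem on diagonals and eigenvalues, together with the classical comparison of Bernoulli sums [14].

## II. Optimality under Haar averaging

We reveal the particles' output modes one at a time and compare the resulting process with a Pólya urn. The coupling technique comes from the theory of balanced allocations [15].

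**Technical setup:** Trace out the internal degrees of freedom to obtain a state on $(\mathbb C^M)^{\otimes N}$. We may average it over particle permutations, which changes neither the occupation statistics nor $p_{\rm sym}$. Let $\rho_N$ denote the Haar average of the result, and let $\rho_n$ denote its $n$-particle marginal. Each $\rho_n$ commutes with $W^{\otimes n}$ for all $W\in\mathrm U(M)$.

Let $\mathcal H_s$ be the span of the product basis vectors with occupation vector $s$. The state $\rho_n$ preserves each $\mathcal H_s$, since it commutes with the action of diagonal unitaries. Its trace on $\mathcal H_s$ is the probability $p_n(s)$ that the first $n$ particles have occupations $s$.

### A. Two lemmas

The first lemma is a form of the classical monotonicity of Kostka numbers. The second is a standard fact about majorization (cf. [15,16]). We prove both for completeness.

**Lemma 2.** *Let $s$ contain $n<N$ particles. If $s_i\ge s_j$, then $p_{n+1}(s+e_i)\le p_{n+1}(s+e_j)$.*

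*Proof.* Assume $i\ne j$. Let $L$ be the sum of $|j\rangle\langle i|$ over the $n+1$ particles. Both $L$ and $L^\dagger$ are complex combinations of generators of $W^{\otimes(n+1)}$, so they commute with $\rho_{n+1}$. The operator $L$ maps $\mathcal H_{s+e_i}$ into $\mathcal H_{s+e_j}$.

The commutator $[L^\dagger,L]$ is the occupation of mode $i$ minus that of mode $j$. On $\mathcal H_{s+e_i}$, therefore, $L^\dagger L\ge s_i+1-s_j>0$. Thus $L(L^\dagger L)^{-1/2}$ is an isometry from $\mathcal H_{s+e_i}$ into $\mathcal H_{s+e_j}$ that intertwines the two restrictions of $\rho_{n+1}$. Since $\rho_{n+1}\ge0$, the first restriction's trace is at most the second's. ∎

For a vector $s$, let $\Sigma_k(s)$ denote the sum of its $k$ largest entries.

**Lemma 3.** *Let $t\succ s$ be integer vectors, each in nonincreasing order. If $\alpha\le\beta$, then $t+e_\alpha\succ s+e_\beta$.*

*Proof.* Let $\alpha'$ be the first index with $t_{\alpha'}=t_\alpha$. Let $\beta'$ be the first index with $s_{\beta'}=s_\beta$. Then

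$$\Sigma_k(t+e_\alpha)=\Sigma_k(t)+\mathbf 1[k\ge\alpha'],\qquad\Sigma_k(s+e_\beta)=\Sigma_k(s)+\mathbf 1[k\ge\beta'].$$

The claim can fail only at a $k$ with $\beta'\le k<\alpha'$ and $\Sigma_k(t)=\Sigma_k(s)$. In that case, $\Sigma_{k-1}(t)\ge\Sigma_{k-1}(s)$ forces $t_k\le s_k$.

Because $\beta'\le k<\alpha'\le\beta$, the entries $s_k,\dots,s_{\alpha'}$ are equal. So $t_i\le s_i$ for $k<i\le\alpha'$. The inequality is strict at $i=\alpha'$, since $t_{\alpha'}<t_k$. Hence $\Sigma_{\alpha'}(t)<\Sigma_{\alpha'}(s)$, which contradicts $t\succ s$. ∎

### B. Proof of Theorem 2

**Two growth processes:** Suppose that the first $n$ particles have occupations $s$. By exchangeability, the next particle occupies mode $i$ with probability

$$\frac{(s_i+1)\,p_{n+1}(s+e_i)}{(n+1)\,p_n(s)}.\tag{S6}$$

The Markov chain with these transitions, started from the empty pattern, has distribution $p_n$ after $n$ steps.

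The Pólya urn instead adds a particle to mode $i$ of $t$ with probability $(t_i+1)/(n+M)$. After $n$ steps, each sequence with occupations $t$ has probability $\prod_it_i!\,/\,[M(M+1)\cdots(M+n-1)]$. There are $n!/\prod_it_i!$ such sequences. So $t$ is uniform, as it is for indistinguishable bosons.

**Coupling:** Suppose that $t\succ s$ after $n$ steps, and sort each vector in nonincreasing order. Let $\alpha$ and $\beta$ be the positions that receive the next particle in $t$ and in $s$.

By Lemma 2, $p_{n+1}(s+e_i)$ is nondecreasing in $i$. Relative to the weights $s_i+1$, this factor can only lower the total probability of the first $k$ positions. Therefore,

$$\Pr(\beta\le k)\le\frac{\Sigma_k(s)+k}{n+M}\le\frac{\Sigma_k(t)+k}{n+M}=\Pr(\alpha\le k).$$

Generate $\alpha$ and $\beta$ by inverting their distribution functions at the same uniform random number. Then $\alpha\le\beta$, and Lemma 3 shows that majorization persists. Induction gives $t\succ s$ after $N$ steps.

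**Convex rewards:** Both distributions are invariant under mode permutations. We may therefore replace $F$ with its average $\bar F$ over those permutations. If $t\succ s$, then $s$ is a convex combination of permutations of $t$ [16]. Hence $\bar F(s)\le\bar F(t)$, and $\mathbb EF(s)\le\mathbb EF(t)$.

**Value of the optimum:** For uniform $t$, the probability that $N_A=k$ is

$$P_k=\binom{k+K-1}{k}\binom{N-k+K-1}{N-k}\Big/\binom{N+M-1}{N}.$$

Define $\phi_k=k(N-k+K)P_k$, with $\phi_{N+1}=0$. The ratio $P_{k+1}/P_k$ shows that $\phi_{k+1}=(N-k)(k+K)P_k$. Hence $\phi_k-\phi_{k+1}=K(2k-N)P_k$. Using $P_k=P_{N-k}$, we find

$$\mathbb E|N_A-N_B|=2\sum_{k\ge m}(2k-N)P_k=\frac{2\phi_m}{K}.$$

Dividing by $K$ gives the right-hand side of Eq. (5).

**Equality:** By Schur's lemma, $\rho_N$ restricted to the symmetric subspace is $p_{\rm sym}$ times the maximally mixed state. If $p_{\rm sym}=1$, then $s$ is uniform and equality holds.

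Suppose that $p_{\rm sym}<1$. Call a pattern *fully bunched* if one mode holds all $N$ particles. The corresponding vectors are symmetric, so $s$ is fully bunched with $p_{\rm sym}$ times the probability that $t$ is. With positive probability, then, $t$ is fully bunched and $s$ is not.

For $F=|N_A-N_B|$, this event has $\bar F(t)=N$. It also has $\bar F(s)<N$, because some equal partition separates two occupied modes of $s$. Since $\bar F(s)\le\bar F(t)$ always, inequality (5) is strict. ∎

## III. Central limit theorem for a fixed interferometer

We bound all cumulants by a multiple of the variance, a strategy that Costin and Lebowitz used for determinantal statistics [17]. The logarithm of a permanent has no comparable trace formula, so we use a graph expansion. The bosonic central limit theorem of [18] concerns a different limit, namely the state of one output mode of an unbiased interferometer.

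Below, $\|\cdot\|$ denotes the operator norm and $\|\cdot\|_2$ the Hilbert–Schmidt norm.

### A. Expansion of the logarithm of a permanent

**Lemma 4.** *For a complex $N\times N$ matrix $\Omega$, define $c_m(\Omega)$ through the formal series*

$$\log\operatorname{per}(\mathbb 1+\epsilon\Omega)=\sum_{m\ge1}c_m(\Omega)\,\epsilon^m.$$

*Then $c_1=\operatorname{Tr}\Omega$, and $|c_m|\le m!\,\|\Omega\|_2^2\,\|\Omega\|^{m-2}$ for $m\ge2$.*

*Proof.* The coefficient of $\epsilon^m$ in $\operatorname{per}(\mathbb 1+\epsilon\Omega)$ is the sum of the principal $m\times m$ subpermanents:

$$\frac1{m!}\sum_{i_1,\dots,i_m\ \text{distinct}}\ \sum_{\pi\in S_m}\prod_{r=1}^m\Omega_{i_ri_{\pi(r)}}.$$

The indicator that the indices are distinct equals the determinant $\sum_{\tau\in S_m}\operatorname{sgn}(\tau)\prod_r\delta_{i_ri_{\tau(r)}}$. So the coefficient equals $\frac1{m!}\sum_{\pi,\tau}\operatorname{sgn}(\tau)J(\pi,\tau)$, where

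$$J(\pi,\tau)=\sum_{i_1,\dots,i_m=1}^N\ \prod_{r=1}^m\Omega_{i_ri_{\pi(r)}}\,\delta_{i_ri_{\tau(r)}}.$$

The weight $\operatorname{sgn}(\tau)J(\pi,\tau)$ factorizes over the orbits of the group generated by $\pi$ and $\tau$. By the exponential formula [19], taking the logarithm retains exactly the pairs with a single orbit:

$$c_m=\frac1{m!}\sum_{\langle\pi,\tau\rangle\ \text{transitive}}\operatorname{sgn}(\tau)\,J(\pi,\tau).\tag{S7}$$

For such a pair, form a directed multigraph whose vertices are the cycles of $\tau$. For each $r$, draw an edge from the cycle containing $r$ to the cycle containing $\pi(r)$. Then $J$ is a sum over one index per vertex, with one factor of $\Omega$ per edge.

Transitivity makes the graph connected. At each vertex, the in-degree and out-degree both equal the cycle's length. The graph therefore has an Euler circuit, which visits vertices $v_1,\dots,v_m$ in turn. Following the circuit gives

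$$J=\sum_{k_1,\dots,k_m}\Omega_{k_1k_2}\Omega_{k_2k_3}\cdots\Omega_{k_mk_1}\prod_{p<q:\;v_p=v_q}\delta_{k_pk_q}.$$

Write each Kronecker delta as $\mathbb E[\xi_{k_p}\xi_{k_q}]$, using a fresh vector $\xi$ of independent uniform signs for each delta. Then

$$J=\mathbb E\operatorname{Tr}(\Xi_1\Omega\,\Xi_2\Omega\cdots\Xi_m\Omega),$$

where the $\Xi_p$ are random diagonal matrices of signs. Hölder's inequality gives $|J|\le\|\Omega\|_2^2\|\Omega\|^{m-2}$. The sum (S7) has at most $(m!)^2$ terms, which proves the bound. ∎

Mingo and Speicher give related operator-norm bounds for general graph sums [20].

### B. Proof of Theorem 3

**Off-diagonal part:** Let $X=H-\operatorname{diag}(h_j)$. Both terms lie between $0$ and $\mathbb 1$, so $\|X\|\le1$. Also,

$$\|X\|_2^2=2w=\sigma^2-\operatorname{Tr}(H-H^2)\le\sigma^2.\tag{S8}$$

**Cumulants:** Equation (S1) and Wick's rule give the known generating function $\mathbb E\,x^{N_A}=\operatorname{per}(\mathbb 1+zH)$ [21]. Set $z=e^\theta-1$, and factor $1+zh_j$ out of row $j$:

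$$\log\mathbb E\,e^{\theta N_A}=\sum_j\log(1+zh_j)+\log\operatorname{per}\big(\mathbb 1+\Omega(\theta)\big),\qquad\Omega(\theta)_{jk}=\frac{zX_{jk}}{1+zh_j}.$$

The first sum generates Bernoulli cumulants. For $r\ge2$, the $r$th Bernoulli cumulant is a fixed polynomial in $h_j$ that vanishes at $0$ and $1$. Its magnitude is thus at most $C'_r\,h_j(1-h_j)$ for some constant $C'_r$.

For the second term, note that $\Omega(\theta)=O(\theta)$ and that $c_m$ is a homogeneous polynomial of degree $m$. The second term therefore has the same $\theta^r$ coefficient as $\sum_{m=2}^rc_m(\Omega(\theta))$. Here $c_1$ is absent because $\Omega$ has zero diagonal.

On the disk $|\theta|\le1/3$, we have $|z|<1/2$, so $|z/(1+zh_j)|\le1$. There, $\Omega(\theta)$ is analytic, with $\|\Omega\|\le1$ and $\|\Omega\|_2^2\le\sigma^2$. Lemma 4 and Cauchy's estimate give

$$|\kappa_r|\le\Big(C'_r+r!\,3^r\sum_{m=2}^rm!\Big)\sigma^2.$$

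**Gaussian limit:** Consider any sequence of setups with $\sigma\to\infty$. The variable $\tilde N=(N_A-\mathbb EN_A)/\sqrt{\sigma^2+2w}$ has mean 0 and variance 1. Its cumulants of order $r\ge3$ are $O(\sigma^{2-r})$. By the method of moments, $\tilde N\to Z$ in distribution.

The second moments are bounded, so the convergence also holds in the 1-Wasserstein distance. The functions $y\mapsto|c+y|$ are all 1-Lipschitz. Hence, whatever the value of $\delta$,

$$\mathbb E\left|N_A-\tfrac N2\right|=\mathbb E\big|\delta+\sqrt{\sigma^2+2w}\,Z\big|+o(\sigma).$$

The error is uniform, since the sequence was arbitrary. Distinguishable particles are the case $X=0$. Because $\mathbb E|\delta+\sigma Z|\ge\sigma\sqrt{2/\pi}$, we may divide the two estimates and obtain the equality in (6).

Finally, set $\lambda=\sqrt{1+2w/\sigma^2}\in[1,\sqrt2]$. The quantity $\mathbb E|c+\sigma Z|$ increases with $|c|$, so

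$$\mathbb E|\delta+\lambda\sigma Z|=\lambda\,\mathbb E|\delta/\lambda+\sigma Z|\le\lambda\,\mathbb E|\delta+\sigma Z|.$$

This proves the inequality in (6). ∎

## IV. Evaluation of the enhancement

**Unit filling:** In part (a) of the Corollary, $H=U^\dagger\Pi_AU$ is a projector of rank $N/2$. Hence $\delta=0$, and Eq. (S8) gives $2w=\sigma^2$. The ratio (6) tends to $\sqrt2$.

**Haar moments:** Let $R=U^\dagger\Pi_AU$, with $U$ Haar-random. Each $h_j=R_{jj}$ has the Beta$(K,K)$ distribution, with mean $1/2$ and variance $1/[4(M+1)]$. Combine permutation symmetry with the identities $\operatorname{Tr}R=K$ and $\sum_k|R_{jk}|^2=R_{jj}$. For $j\ne k$, they give

$$\operatorname{Cov}(h_j,h_k)=-\frac1{4(M^2-1)},\qquad\mathbb E|R_{jk}|^2=\frac M{4(M^2-1)}.$$

Let $V_N$ denote the mean pairwise squared overlap. Then

$$\mathbb E\sigma^2=\frac N4-\frac N{4(M+1)},\qquad\mathbb E\delta^2=\frac{N(M-N)}{4(M^2-1)},\qquad\mathbb E[2w]=\frac{V_NN(N-1)M}{4(M^2-1)}.\tag{S9}$$

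**A single random interferometer:** Since $\sigma^2\le N/4$, Eq. (S9) and Markov's inequality give $\sigma^2/N\to1/4$ and $\delta/\sigma\to0$ in probability.

To control $w$, we use concentration on $\mathrm U(M)$ [22]. A function that is $\Lambda$-Lipschitz in the Hilbert–Schmidt norm deviates from its mean by more than $y$ with probability at most $2e^{-cMy^2/\Lambda^2}$, where $c>0$ is universal.

The function $\sqrt{2w}=\|X\|_2$ is 2-Lipschitz in $U$, because $R$ is 2-Lipschitz and the overlaps have modulus at most 1. Its variance is therefore $O(1/M)$. Together with Eq. (S9), this gives $2w/N\to dV/4$ in probability. So $2w/\sigma^2\to dV$, and part (b) follows from Eq. (6). ∎

**Three photons in four modes:** Here $D=N_A-N_B\in\{\pm1,\pm3\}$, so $|D|=(3+D^2)/4$. Since $\mathbb ED^2=4(\sigma^2+2w+\delta^2)$, Eq. (1) becomes

$$\langle\Delta n\rangle=\frac38+\frac{\sigma^2+\delta^2}2+w.$$

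Equation (S9) gives $\mathbb E\sigma^2=3/5$, $\mathbb E\delta^2=1/20$ and $\mathbb Ew=V/5$. Equation (7) follows.

## V. Limits of the theorems

**Entangled internal states:** Send two photons in a polarization singlet into the two ports of a balanced beam splitter. They always exit separately, so $\langle\Delta n\rangle=0$, whereas $\langle\Delta n\rangle_{\rm dis}=1$. Theorem 1 therefore does not extend to all entangled inputs.

**Three chambers:** Send one photon into each port of a three-mode Fourier interferometer. Let the demon select the emptiest mode, earning the convex reward $-\min_is_i$. The mean reward is minus the probability of the pattern $(1,1,1)$. That probability is $|\operatorname{per}U|^2=1/3$ for identical photons and $3!/3^3=2/9$ for distinguishable ones. Bosons do worse, so Theorem 1 does not extend to all convex functions of $s$.

**Optimality in a fixed interferometer:** Seron, Novo and Cerf exhibit seven single photons, in a product of polarization states, and a seven-mode interferometer with the following property [9]. All seven photons reach a particular pair of output modes with a higher probability than identical photons do.

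Assign that pair to $A$ and the other five modes to $B$. Append 13 modes on which the interferometer acts trivially: eight empty modes in $A$, and five modes in $B$ with one photon each. Now $M=20$, $N=12$ and $N_A\le7$, so

$$|N_A-6|=6-N_A+2\cdot\mathbf 1[N_A=7].$$

The mean of $N_A$ does not depend on the internal states. The partially distinguishable photons thus achieve a larger $\langle\Delta n\rangle$ than identical ones. The Haar average cannot be dropped from the optimality statement of Theorem 2.
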